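\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakl}{\mathfrak l}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakr}{\mathfrak r}
\newcommand{\calP}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}{\mathrel{\downarrow}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
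\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Cb}{Cb}

\title[Varieties that satisfy Hua's theorem]{Characterizing the varieties that satisfy\\ Hua's fundamental theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all complex projective varieties for which Hua's fundamental theorem of the geometry of matrices holds. Call two vectors adjacent if their difference lies on a given irreducible cone $X$. We prove that all bijections preserving adjacency in both directions are semi-affine if and only if two linear systems, read off from the tangent spaces of $X$, have only trivial solutions. The variety need not be smooth or have any symmetry, and the bijections need not be continuous or additive. We apply the criterion to varieties with reductive symmetry group, to hypersurfaces, and to secant varieties.
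\end{abstract}

\maketitle

\section{Introduction}

In the geometry of matrices, two matrices are adjacent when their difference has rank one, and Hua's fundamental theorem recovers the linear structure of the matrix space from this relation alone. The relation makes sense for any projective variety. Throughout the paper, $V=\CC^n$ with $n\geq 2$, and $X\subseteq V$ is an irreducible closed subvariety that is a \emph{cone}, that is, stable under scalar multiplication. Vectors $x,y\in V$ are \emph{adjacent} if $x-y\in X$. An \emph{adjacency preserver} is a bijection $f\colon V\to V$ such that
\[
x-y\in X\quad\Longleftrightarrow\quad f(x)-f(y)\in X .
\]
Field automorphisms $\sigma$ of $\CC$ act on $V$ coordinatewise. A map is \emph{semi-affine} if it has the form $x\mapsto A\sigma(x)+v$ with $A\in\GL(V)$ and $v\in V$, and \emph{semilinear} if moreover $v=0$. We say that $X$ \emph{satisfies Hua's theorem} if every adjacency preserver is semi-affine.

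Hua proved this property for the rectangular, symmetric and skew-symmetric matrices of minimal rank; see \cite{Hua51,Wan96}, and \cite{Sem14} for the optimal form of the rectangular case. It has since been established for quadrics \cite{Les77}, for singular matrices \cite{HS06,HH08}, and for matrices of bounded rank \cite{LT07}, and decomposable tensors are treated in \cite{CKL17}. These results allow much more general fields than $\CC$, but each rests on the incidence geometry of one highly symmetric family. They leave open which varieties satisfy Hua's theorem.

A parallel line of work starts with Zilber's reconstruction of a curve from its abstract Jacobian \cite{Zil14}. Castle and Hasson \cite{CH25} determined the subvarieties $X$ of a semiabelian variety $G$ for which the abstract group $G$, with the subset $X$, determines the algebraic structure. There the only obstructions are degeneracy, an infinite stabilizer, and product decompositions. Our setting differs in two ways: the group law is not part of the data, and vector groups have further obstructions.

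In this paper we answer the question for every $X$. The answer depends on two vector spaces attached to the tangent spaces $T_eX\subseteq V$ at the smooth points $e\in X_\reg$.

\subsection*{Preservers that are algebraic up to a field automorphism}
Define the \emph{centroid} of $X$ to be the associative algebra
\[
\frakc_X=\{E\in\End(V)\mid E(T_eX)\subseteq T_eX\text{ for all }e\in X_\reg\}.
\]
We call it \emph{trivial} if it equals $\CC\cdot\Id$.

\begin{thm}\label{thm:centroid}
The following are equivalent.
\begin{enumerate}
\item The centroid $\frakc_X$ is trivial.
\item Every adjacency preserver has the form $g\circ\sigma$, where $g$ is a polynomial automorphism of $V$ and $\sigma$ is a field automorphism.
\item Every additive bijection $f\colon V\to V$ with $f(X)=X$ is semilinear.
\end{enumerate}
\end{thm}

The main work is the implication from (1) to (2). As in \cite{Zil14,CH25}, we recover the field using the restricted trichotomy, proved in characteristic zero by Castle \cite{Cas24}. The difficulty is that the adjacency graph may have a tower of proper quotients, so that a field found in it need not control all of $V$. We show that any such failure produces either a product decomposition of $X$ or a discontinuous vector field tangent to the adjacency relation, and that both lead to a non-scalar element of $\frakc_X$.

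\subsection*{A criterion for Hua's theorem}
Let $G_X=\{A\in\GL(V)\mid AX=X\}$, and let $\frakg_X$ be its Lie algebra. The \emph{trace-free prolongation} of $X$ is
\[
\frakp_X=\{\beta\colon V\times V\to V\text{ symmetric bilinear}\mid \beta(v,\cdot)\in\frakg_X\text{ and }\tr\beta(v,\cdot)=0\text{ for all }v\in V\}.
\]

\begin{thm}\label{thm:main}
The cone $X$ satisfies Hua's theorem if and only if $\frakc_X$ is trivial and $\frakp_X=0$.
\end{thm}

Both conditions are decided by linear algebra on finitely many tangent spaces (Remark~\ref{re:compute}). When one of them fails, we construct a preserver that is not semi-affine.

\subsection*{Applications}
If $G_X$ is reductive, then $X$ satisfies Hua's theorem unless it is a product (Corollary~\ref{cor:reductive}). In particular, every projective variety with finitely many projective automorphisms satisfies it, whatever its singularities. So does every irreducible hypersurface with nonzero Hessian determinant (Corollary~\ref{cor:hypersurface}), while the Perazzo cubic does not (Example~\ref{ex:perazzo}). Finally, in the non-defective range, a secant variety of $X$ satisfies Hua's theorem exactly when $X$ does (Corollary~\ref{cor:secant}).

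\subsection*{Organization of this paper}
Section~\ref{sec:centroid} constructs preservers from the centroid. Section~\ref{sec:inf} studies the linearized problem and constructs preservers from $\frakp_X$. Section~\ref{sec:field} recovers the field from the adjacency relation. Theorems~\ref{thm:centroid} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}, and the applications in Section~\ref{sec:apps}.

\section{Preservers arising from the centroid}\label{sec:centroid}

We use the following description of $\frakg_X$, due to Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a.

\begin{prop}[{\cite[Theorem 2.2]{BDGMM26}}]\label{prop:tangent}
For any Zariski dense $S\subseteq X$, a linear map $A$ belongs to $\frakg_X$ if and only if $Ae\in T_eX$ for all $e\in S$.
\end{prop}

Since $X$ is a cone, $e\in T_eX$. Hence $\frakc_X\subseteq\frakg_X$.

\begin{re}\label{re:compute}
The conditions $E(T_eX)\subseteq T_eX$ and $\beta(v,e)\in T_eX$ are linear in $E$ and $\beta$, and closed in $e\in X_\reg$. So finitely many general points $e$ suffice to compute $\frakc_X$ and $\frakp_X$. For a parametrized variety one may take for $T_eX$ the column space of the Jacobian, as in \cite[Corollary 2.3]{BDGMM26}.
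\end{re}

\begin{lm}\label{lm:nondeg}
Assume that $\frakc_X$ is trivial.
\begin{enumerate}
\item Every dense open subset of $X$ generates $V$ as a group.
\item The tangent spaces at the points of a dense subset of $X_\reg$ have zero intersection. The same holds for $n$ general points.
\item If $X+v\subseteq X$, then $v=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Linear maps vanishing on the span of $X$ lie in $\frakc_X$, so $X$ spans $V$. An open subset containing $e$ contains all but finitely many multiples of $e$, and these generate $\CC e$. This gives (1). A vector $v$ lying in a dense set of tangent spaces lies in all of them, so that $\Hom(V,\CC v)\subseteq\frakc_X$ and $v=0$. Thus a general tangent space does not contain a given nonzero subspace, and (2) follows. In (3), iterating and taking closures gives $X+\CC v\subseteq X$, and (2) applies.
\end{proof}

We call $X$ a \emph{product} if $X=X_1\times X_2$ for a decomposition $V=V_1\oplus V_2$ with $V_i\neq0$ and $X_i\subseteq V_i$. In that case the two projections belong to $\frakc_X$.

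\begin{lm}\label{lm:shape}
Let $E\in\frakc_X$.
\begin{enumerate}
\item If $E^2=E$ and $E\neq0,\Id$, then $X$ is a product.
\item If $E^2=0$, then $e+E(T_eX)\subseteq X$ for general $e\in X$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $V_1,V_2$ be the eigenspaces of $E$ and let $X_i$ be the closure of the projection of $X$ to $V_i$. Each $T_eX$ is the direct sum of its two projections. By generic smoothness $\dim X=\dim X_1+\dim X_2$, so $X=X_1\times X_2$.

(2) Let $Y=\overline{E(X)}$, and let $X^0\subseteq X_\reg$ be the dense open set of points $e$ with $Ee\in Y_\reg$ and $E(T_eX)=T_{Ee}Y$. Fix $e\in X^0$ and $w\in E(T_eX)$, and let $Z$ be the fiber of $E\colon X^0\to Y$ through $e$. It is smooth, and for every $e'\in Z$ we have
\[
w\in T_{Ee}Y=E(T_{e'}X)\subseteq T_{e'}X\cap\ker E=T_{e'}Z .
\]
So the constant vector field $w$ is tangent to $Z$, and $e+\CC w\subseteq X$.
\end{proof}

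\begin{prop}\label{prop:wild}
If $\frakc_X$ is not trivial, then there is an additive bijection $f$ of $V$ with $f(X)=X$ that is not semilinear.
\end{prop}

\begin{proof}
A finite-dimensional unital $\CC$-algebra other than $\CC$ contains an idempotent $E\neq 0,1$ or an element $E\neq0$ with $E^2=0$. In the first case $X=X_1\times X_2$. Choose coordinates on $V_1$ and a field automorphism $\sigma\neq\mathrm{id}$ fixing the coefficients of equations of $X_1$, and take $f(x_1,x_2)=(\sigma(x_1),x_2)$.

In the second case, let $\rho\colon\widetilde X\to X$ be a resolution of singularities. Let $k\subseteq\CC$ be a countable field over which $X$, $\rho$ and $E$ are defined, and let $\partial\neq0$ be a derivation of $\CC$ vanishing on $k$. Put
\[
f(x)=x+E\,\partial x,
\]
where $\partial$ acts coordinatewise. This map is additive, with inverse $x\mapsto x-E\,\partial x$. The morphism $(z,v)\mapsto\rho(z)+E\,d\rho(v)$ sends a general point of the irreducible variety $T\widetilde X$ into $X$ by Lemma~\ref{lm:shape}, so it sends every point into $X$. If $e=\rho(z)$, then $\partial$ defines a tangent vector at $z$ whose image under $d\rho$ is $\partial e$. Hence $e\pm E\,\partial e\in X$, and $f(X)=X$. Finally, $f$ is the identity on $\ker E\neq0$ and on $k^n$. A semilinear map with these two properties is the identity, and $f$ is not.
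\end{proof}

\begin{ex}
Let $Y\subseteq\CC^m$ be an irreducible cone and let $X\subseteq\CC^m\oplus\CC^m$ be the closure of $\{(y,w)\mid y\in Y_\reg,\ w\in T_yY\}$. Then $(y,w)\mapsto(0,y)$ belongs to $\frakc_X$, and $(y,w)\mapsto(y,w+\partial y)$ is an adjacency preserver. Automorphisms built from derivations in this way appear in \cite{HPP13}.
\end{ex}

\section{Infinitesimal adjacency preservers}\label{sec:inf}

In this section we assume that $\frakc_X$ is trivial. An \emph{infinitesimal preserver} is an arbitrary map $c\colon V\to V$ such that
\begin{equation}\label{eq:inf}
c(x+e)-c(x)\in T_eX\qquad\text{for all }x\in V\text{ and }e\in X_\reg .
\end{equation}
Write $(\Delta_vc)(x)=c(x+v)-c(x)$. The operators $\Delta_v$ commute, and they preserve the vector space of infinitesimal preservers.

\begin{lm}\label{lm:degree}
If $c$ is an infinitesimal preserver, then $\Delta_{v_1}\cdots\Delta_{v_n}c=0$ for all $v_1,\dots,v_n\in V$.
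\end{lm}

\begin{proof}
For $e_1,\dots,e_n\in X_\reg$, the map $\Delta_{e_1}\cdots\Delta_{e_n}c$ takes values in each $T_{e_i}X$. So it vanishes for general $e_1,\dots,e_n$ by Lemma~\ref{lm:nondeg}(2). For any map $h$, the vectors $v$ with $\Delta_vh=0$ form a group. By Lemma~\ref{lm:nondeg}(1) we can therefore replace the $e_i$ by arbitrary vectors, one at a time.
\end{proof}

A derivation of $\CC$ that vanishes on a field of definition of $X$ is always an additive infinitesimal preserver. The next lemma shows that nothing of this kind can take its values in a proper subspace. The reduction to field embeddings and differential operators is in the spirit of the spectral synthesis of Kiss and Laczkovich \cite{KL15}.

\begin{lm}\label{lm:additive}
Let $W\subsetneq V$ be a subspace and let $a\colon V\to W$ be additive, with $a(e)\in T_eX$ for all $e\in X_\reg$. Then $a$ is $\CC$-linear.
\end{lm}

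\begin{proof}
Suppose not. Choose an algebraically closed subfield $K\subseteq\CC$ of finite transcendence degree such that $X$ is defined over $K$ and $a|_{K^n}$ is not $K$-linear. Let $S=\CC\otimes_\QQ K$, and let $I$ be the kernel of the multiplication map $S\to\CC$. Let $H$ be the quotient of the free $S$-module $W^*\otimes_\QQ K^n$ by the $\CC$-span of all $\xi|_W\otimes e$, where $e\in X_\reg(K)$ and $\xi\in V^*$ vanishes on $T_eX$. This span is an $S$-submodule because $X$ is a cone, so $H$ is a finitely generated $S$-module.

The $\CC$-linear functionals on $H$ are the additive maps $b\colon K^n\to W$ with $b(e)\in T_eX$ for all $e\in X_\reg(K)$. Such a map is $K$-linear exactly when it vanishes on $IH$. Hence $IH\neq0$.

\medskip\noindent\emph{Step 1: $H$ is supported only at $I$.}
Let $J\neq I$ be a prime in the support, and let $\Omega$ be an algebraic closure of its residue field. We obtain embeddings $\sigma\colon\CC\to\Omega$ and $\tau\colon K\to\Omega$ with $\sigma|_K\neq\tau$. As $H\otimes_S\Omega\neq0$, there is a nonzero $n\times n$ matrix $E$ over $\Omega$ with
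\[
\sigma(\xi)\,E\,\tau(e)=0\qquad\text{for all }(e,\xi)\in\Lambda(K),
\]
where $\Lambda$ is the conormal bundle of $X_\reg$, an irreducible variety over $K$.

The points $(\sigma z,\tau z)$ with $z\in\Lambda(K)$ are dense in $\Lambda^\sigma\times\Lambda^\tau$. Indeed, for an affine space in place of $\Lambda$, their closure is a subgroup, hence a linear subspace, and it is the whole space by linear independence of characters. For $\Lambda$ itself, choose a dominant generically finite map to an affine space and compare dimensions. Consequently $E$ maps $X^\tau$ into the intersection of the tangent spaces of $X^\sigma$. Lemma~\ref{lm:nondeg} gives $E=0$, a contradiction.

\medskip\noindent\emph{Step 2: there is a solution of order one.}
Let $t_1,\dots,t_s$ be a transcendence basis of $K$. The quotient of $S$ by the elements $1\otimes t_i-t_i\otimes1$ is $\CC\otimes_{\QQ(t)}K$, which is reduced of dimension zero. So these elements generate the maximal ideal of $S_I$, and $(IH)_I$ is finitely generated. It is nonzero by Step~1, and Nakayama's lemma gives $IH\neq I^2H$. Choose a functional $b$ that vanishes on $I^2H$ but not on $IH$. Then
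\[
b(\lambda x)=\lambda b(x)+\delta(\lambda)x\qquad(\lambda\in K,\ x\in K^n)
\]
for a nonzero derivation $\delta\colon K\to\Hom(V,W)$. Write $\delta(\lambda)=\sum_j\partial_j(\lambda)E_j$, with derivations $\partial_j\colon K\to\CC$ and $E_j\in\Hom(V,W)$. Expanding $x$ in the standard basis gives $b(x)=Ax+\sum_jE_j\partial_jx$ for a matrix $A$.

\medskip\noindent\emph{Step 3: $\delta$ takes values in $\frakc_X$.}
Let $d=\dim X$, and let $\pi\colon V\to\CC^d$ be a coordinate projection that is \'etale on a dense open set $X^0\subseteq X_\reg$ defined over $K$. Let $\theta_e\colon\CC^d\to T_eX$ be the inverse of $\pi|_{T_eX}$. Apply $\partial_j$ to the equations of $X$. After shrinking $X^0$, this gives regular maps $r_j\colon X^0\to V$, accounting for the derivatives of the coefficients, such that
\[
\partial_je=\theta_e(\partial_j\pi e)+r_j(e)\qquad\text{for all }e\in X^0(K).
\]
Fix $\lambda\in K$. If $e\in X^0$ and $\pi e=u+\lambda v$ with $u,v\in\QQ^d$, then $e$ is a $K$-point and
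\begin{equation}\label{eq:symbol}
Ae+\sum\nolimits_jE_jr_j(e)+\delta(\lambda)\theta_e(v)\in T_eX,
\end{equation}
because the left side is $b(e)$. The pairs $(u+\lambda v,v)$ are dense in $\CC^{2d}$, so the pairs $(e,v)$ are dense in $X^0\times\CC^d$. Thus \eqref{eq:symbol} holds on all of $X^0\times\CC^d$. Subtracting the case $v=0$ shows that $\delta(\lambda)\in\frakc_X$. So $\delta(\lambda)$ is a scalar matrix with image in $W\neq V$, and $\delta=0$. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{prop:polynomial}
An infinitesimal preserver with values in a proper subspace of $V$ is a polynomial map of degree less than $n$.
\end{prop}

\begin{proof}
Let $d\geq0$ be minimal such that all $(d+1)$-fold differences of $c$ vanish. We have $d<n$ by Lemma~\ref{lm:degree}, and we show by induction that $c$ is a polynomial of degree at most $d$. If $d=0$, then $c$ is constant. Otherwise $a(v_1,\dots,v_d)=\Delta_{v_1}\cdots\Delta_{v_d}c$ is a constant vector, symmetric and additive in the $v_i$, and $a(e,v_2,\dots,v_d)\in T_eX$ for $e\in X_\reg$. By Lemma~\ref{lm:additive}, $a$ is $\CC$-multilinear. The polynomial map $c_d(x)=a(x,\dots,x)/d!$ satisfies \eqref{eq:inf} and takes values in the same subspace as $c$. All $d$-fold differences of $c-c_d$ vanish, so the induction hypothesis applies.
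\end{proof}

The degree bound also allows us to integrate the elements of $\frakp_X$.

\begin{prop}\label{prop:flow}
Let $\beta\in\frakp_X$. The flow $\phi_t(x)$ of the vector field $c(x)=\beta(x,x)$ is polynomial in $(t,x)$ and consists of adjacency preservers. If $\beta\neq0$, then some $\phi_t$ is not semi-affine.
\end{prop}

\begin{proof}
A polynomial vector field satisfies \eqref{eq:inf} exactly when its diagonal lift to $V\times V$ is tangent to $R=\{(x,y)\mid y-x\in X\}$. So these fields form a Lie algebra. It contains the constant fields, and it contains $c$, because $c(x+e)-c(x)=\beta(2x+e,e)\in T_eX$. For a constant field $v$, the field $\ad(c)^jv$ is homogeneous of degree $j$, and therefore vanishes for $j\geq n$ by Lemma~\ref{lm:degree}. Hence the local flow satisfies
\[
D\phi_t(x)^{-1}v=\sum_{j<n}\frac{t^j}{j!}\bigl(\ad(c)^jv\bigr)(x).
\]
The divergence of $c$ is $2\tr\beta(x,\cdot)=0$, so $\det D\phi_t=1$. It follows that $D\phi_t(x)$ is polynomial in $(t,x)$, and so is $\phi_t(x)$, as $\phi_t(0)=0$. The group law and the invariance of the irreducible variety $R$ hold locally, hence identically. Finally, a polynomial map that is semi-affine is affine, and if all $\phi_t$ are affine, then so is $c$.
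\end{proof}

\section{Recovering the field from adjacency}\label{sec:field}

We continue to assume that $\frakc_X$ is trivial. Let $M$ be the first-order structure with universe $V$ whose only relation is adjacency. It is definable in the field $\CC$, so it is saturated and has finite Morley rank. In this section all model-theoretic terms refer to $M^\eq$, and \emph{definable} allows parameters. Sets and maps definable in the field are called \emph{constructible}. We write $a\ind_Ab$ for independence over $A$, and we use the basic calculus of forking and orthogonality as in \cite{Pil96}. The group $\Gamma=\Aut(M)$ contains the translations, the homotheties, and $\Aut(\CC/k)$, where $k$ is a finitely generated field of definition of $X$. Our goal is the following.

\begin{thm}\label{thm:field}
There are an infinite definable field $F$ and a definable surjection from a definable subset of some $F^m$ onto $V$.
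\end{thm}

Let $\calP$ be a family of definable sets. The type $\stp(a/A)$ is \emph{$\calP$-internal} if $a\in\dcl(APd)$, where $P\ind_Aa$ and $d$ is a tuple from members of $\calP$ defined over $AP$. With $\acl$ in place of $\dcl$, it is \emph{almost $\calP$-internal}. Both notions pass to extensions and to tuples, and both are transitive. A stationary type is \emph{semiminimal} if it is almost internal to a single stationary type of $U$-rank one. Non-orthogonality is an equivalence relation on non-algebraic semiminimal types, and if two of them are orthogonal, then so are all their extensions. We need the following results.

\begin{enumerate}
\item[(F1)] If $M$ is not one-based, that is, if $\Cb(\stp(a/A))\not\subseteq\acl(a)$ for some $a$ and $A$, then there is an infinite definable field \cite[Main Theorem]{Cas24}.
\item[(F2)] A constructible group is constructibly isomorphic to an algebraic group, and an infinite constructible field is constructibly isomorphic to $\CC$ \cite[Theorems 4.13 and 4.15]{Poi01}.
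\item[(F3)] A stationary type $\tp(a/A)$ is semiminimal if $a\in\acl(Ac)$ for every $c\in\dcl(Aa)\setminus\acl(A)$ \cite[Proposition 2.3]{MP14}.
\item[(F4)] A stationary type that is non-orthogonal to an independent $\acl(\emptyset)$-conjugate of itself is non-orthogonal to some type over $\acl(\emptyset)$ \cite[\S1.4.3]{Pil96}.
\item[(F5)] If a stationary type over a finite set is internal to a definable set $D$, then all its realizations lie in $\dcl(P\cup D)$ for a single finite set $P$ \cite[\S10.1]{TZ12}.
\item[(F6)] Let $D$ be $\emptyset$-definable and let $P$ be finite. An element with a finite orbit under $\Aut(M/P\cup D)$ lies in $\acl(P\cup D)$. If $L\subseteq\dcl(P\cup D)$ is definable over $D$, then the permutation group induced on $L$ by $\Aut(M/D)$, called the binding group, is definable together with its action \cite[\S10.1]{TZ12}.
\end{enumerate}

The next lemma is also standard; compare \cite[\S7.4]{Pil96}. We include the proof of the form we use.

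\begin{lm}\label{lm:reduction}
Let $\calP$ be $\Gamma$-invariant. For every $a$ and every finite $A$ there is $\bar a\in\dcl(Aa)$ such that $\stp(\bar a/A)$ is $\calP$-internal and
\[
a\ind_{A\bar a}Pd\quad\text{whenever $P\ind_Aa$ and $\stp(d/AP)$ is almost $\calP$-internal.}
\]
In particular, if $\stp(a/A)$ is almost $\calP$-internal, then $a\in\acl(A\bar a)$.
\end{lm}

\begin{proof}
Among the elements of $\dcl(Aa)$ with $\calP$-internal type over $A$, choose $\bar a$ of maximal $U$-rank over $A$. Given $P$ and $d$, we may enlarge $P$ independently and assume that $d$ is a tuple from members of $\calP$ defined over $AP$. The canonical base $b$ of $\stp(Pd/Aa)$ lies in $\acl(Aa)$, and it is definable over $A$ and a Morley sequence $P_1d_1,\dots,P_md_m$ of this type. Since $P_1\cdots P_m\ind_Aa$, the type of $b$ over $A$ is $\calP$-internal. The same holds for the code of the finite set of $Aa$-conjugates of $b$. This code lies in $\dcl(Aa)$, so $b\in\acl(A\bar a)$ by maximality.
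\end{proof}

We call $\bar a$ the \emph{$\calP$-reduction} of $a$ over $A$.

\subsection*{Blocks and layers}
A \emph{block} is a linear subspace $W\subseteq V$ such that congruence modulo $W$ is $\emptyset$-definable. Then $V/W$ is a $\emptyset$-definable set.

\begin{lm}\label{lm:blocks}
Let $x\in V$.
\begin{enumerate}
\item Every $c\in\dcl(x)$ is interdefinable with $x+W\in V/W$ for some block $W$.
\item If $W\subseteq W'$ are blocks, then all elements of the fiber of $V/W\to V/W'$ over $b$ have the same strong type over $b$.
\item If $c\in\dcl(x)$ and $x\in\acl(c)$, then $x\in\dcl(c)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Write $c=h(x)$ with $h$ $\emptyset$-definable. By translation invariance, $h$ is defined on all of $V$ and its fibers are the cosets of a subgroup. A constructible subgroup of $V$ is a linear subspace.

(2) The translations by $W'$ fix $b$ and act transitively on the fiber. They form a divisible group, which acts trivially on every finite orbit, so they fix $\acl(b)$ pointwise.

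(3) By (2), the coset $x+W$ in (1) is finite, so $W=0$.
\end{proof}

Fix a maximal chain of blocks $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_r=V$. Write $x_i$ for the image of $x\in V$ in $V/W_i$, and put $p_i(x)=\tp(x_{i-1}/x_i)$ for $1\leq i\leq r$. By Lemma~\ref{lm:blocks}(2), this type is stationary and its realizations form a fiber of $V/W_{i-1}\to V/W_i$. We call these fibers \emph{layers}, and we denote the $\Gamma$-invariant family of all layers by $\calL$. Lemma~\ref{lm:blocks}(1) and the maximality of the chain give
\begin{equation}\label{eq:primitive}
c\in\dcl(x_{i-1})\setminus\acl(x_i)\quad\Longrightarrow\quad x_{i-1}\in\dcl(x_i,c).
\end{equation}
So every $p_i(x)$ is semiminimal by (F3).

\begin{lm}\label{lm:classes}
For each $i$, the types $p_i(x)$ with $x\in V$ are pairwise non-orthogonal.
\end{lm}

\begin{proof}
Let $\Sigma(x)$ be the set of non-orthogonality classes of $p_1(x),\dots,p_r(x)$. Let $X^{\mathrm{gen}}$ be the dense set of points of $X$ that are generic over $k$ in the sense of algebraic geometry. Lemma~\ref{lm:nondeg}(3) shows that the closed sets $e+X$ with $e\in X^{\mathrm{gen}}$ intersect in $\{0\}$, so finitely many of them do. Hence there are $y^1,\dots,y^m\in x+X^{\mathrm{gen}}$ whose only common neighbor is $x$, and $x\in\dcl(y^1,\dots,y^m)$.

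Suppose that $p_i(x)$ is orthogonal to all $p_l(y^j)$. Starting from $x_i$, adjoin the elements $y^j_{r-1},\dots,y^j_0$ in this order, for one $j$ after the other. The type of each new element over the previous ones extends some $p_l(y^j)$, so it is orthogonal to $p_i(x)$. By induction, $x_{i-1}$ is independent from $y^1,\dots,y^m$ over $x_i$. This is impossible, as $p_i(x)$ is not algebraic.

So the class of $p_i(x)$ lies in $\Sigma(x+e)$ for some $e\in X^{\mathrm{gen}}$. It then does so for every $e\in X^{\mathrm{gen}}$, because the stabilizer of $x$ in $\Gamma$ contains a conjugate of $\Aut(\CC/k)$ that is transitive on $x+X^{\mathrm{gen}}$. By symmetry, $\Sigma(x)=\Sigma(x+e)$. The set $X^{\mathrm{gen}}$ spans $V$ and contains all but countably many multiples of each of its points, so it generates the group $V$. Hence the finite set $\Sigma(x)$ does not depend on $x$. The divisible group of translations acts trivially on it, and translation by $v$ takes $p_i(x)$ to $p_i(x+v)$.
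\end{proof}

\begin{lm}\label{lm:D0}
There is a $\emptyset$-definable set $D_0$ such that every element of $D_0$ has $\calL$-internal strong type over $\emptyset$, and every $p_i(x)$ is $D_0$-internal.
\end{lm}

\begin{proof}
By taking a union and using translations, it suffices to treat one type $p_i(x)$. By Lemma~\ref{lm:classes} and (F4), there are an element $c$, a set $P\ni x_i$ independent from $c$, and a realization $d$ of $p_i(x)$ with $d\ind_{x_i}P$, such that $c$ and $d$ are dependent over $P$. The $\calL$-reduction $\bar c$ of $c$ satisfies $c\ind_{\bar c}Pd$, so $\bar c$ and $d$ are dependent over $P$ too.

Let $\psi(z,Q)$ be a formula saying that $z$ is the value of a given $Q$-definable function at a tuple from given $Q$-definable layers, chosen so that $\psi(\bar c,Q)$ holds and $Q\ind\bar c$. By definability of types, the set of $z$ that satisfy $\psi(z,Q')$ for $Q'$ realizing $\stp(Q)$ independently from $z$ is $\acl(\emptyset)$-definable. Let $D_0$ be the union of its finitely many conjugates. It contains $\bar c$, and all its elements have $\calL$-internal strong type.

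Let $\bar d$ be the $\{D_0\}$-reduction of $d$ over $x_i$. Since $d\ind_{x_i\bar d}P\bar c$, we have $\bar d\notin\acl(x_i)$. By \eqref{eq:primitive}, $d\in\dcl(x_i,\bar d)$. So $p_i(x)$ is $D_0$-internal.
\end{proof}

\subsection*{Binding groups}
The following proposition connects Section~\ref{sec:inf} with the structure $M$.

\begin{prop}\label{prop:binding}
Let $W\neq V$ be a block, and let $D$ be a $\emptyset$-definable set containing $V/W$. If the type of $x\in V$ over $x+W\in V/W$ is $D$-internal, then $V\subseteq\acl(P\cup D)$ for a finite set $P$.
\end{prop}

\begin{proof}
Let $N=\Aut(M/D)$, a normal subgroup of $\Gamma$. For a finite union $L$ of cosets of $W$, let $B_L$ be the permutation group induced on $L$ by $N$. By (F5), (F6) and (F2), $B_L$ is an algebraic group and its action on $L$ is constructible. For $L\subseteq L'$, the restriction $B_{L'}\to B_L$ is a surjective constructible homomorphism. In characteristic zero such a homomorphism is a morphism.

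We first show that the action on each orbit is regular. Translations permute the $N$-orbits, so these are the cosets of a subgroup $U\subseteq W$. This subgroup is constructible, hence a subspace. Fix $x$, put $B=B_{x+W}$, and consider the constructible bijection $\omega\colon B/B_x\to x+U$, where $B_x$ is the stabilizer of $x$. Conjugation by a translation in $U$ is a constructible, hence algebraic, automorphism of $B$. Therefore the transitive action of $U$ on $B/B_x$ defined by $\omega$ is by automorphisms of this variety. The map $\omega$ is an isomorphism between nonempty open sets, and it is $U$-equivariant. So it is an isomorphism.

Now let $\xi=(\xi_L)$ belong to the inverse limit of the Lie algebras $\Lie B_L$. Define $c_\xi(x)\in U$ as the image of $\xi_L$ under the differential of the orbit map $b\mapsto bx$, for any $L\ni x$. If $x$ and $x+e$ lie in $L$ and $e\in X_\reg$, then the morphism $b\mapsto b(x+e)-b(x)$ maps $B_L$ into $X$. Differentiating at the identity shows that $c_\xi$ satisfies \eqref{eq:inf}. As $U\neq V$, Proposition~\ref{prop:polynomial} shows that $c_\xi$ is a polynomial map of degree less than $n$. If $c_\xi=0$, then $\xi_L$ lies in the Lie algebra of every point stabilizer in $B_L$, hence in that of their intersection, which is trivial. So the inverse limit has finite dimension.

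A directed inverse limit of finite-dimensional vector spaces with surjective transition maps surjects onto each of them. Hence $\dim B_L$ is bounded. Choose $L$ for which it is maximal, and a finite set $P$ with $L\subseteq\dcl(P\cup D)$. Every map $B_{L'}\to B_L$ has finite kernel, so $\Aut(M/P\cup D)$ has finite orbits on $V$. We conclude by (F6).
\end{proof}

\begin{cor}\label{cor:layers}
For $x\in V$, the type $\tp(x)$ is almost $\calL$-internal.
\end{cor}

\begin{proof}
Put $\calP_i=\calL\cup\{V/W_i\}$. We prove by induction on $i$ that $\tp(x)$ is almost $\calP_i$-internal. The case $i=0$ is trivial, and the case $i=r$ is the assertion.

Let $i\geq1$, let $\bar x$ be the $\calP_i$-reduction of $x$, and identify it with $x+W$ for a block $W$. The set $V/W_{r-1}$ is a layer, so $x_{r-1}\in\acl(\bar x)$, and $W\neq V$. By the induction hypothesis $x\in\acl(P,d,y)$, where $P\ind x$, the tuple $d$ is from $P$-definable layers, and the tuple $y$ is from $V/W_{i-1}$. Let $y'$ be the image of $y$ in $V/W_i$. Then $x\ind_{\bar x}Py'$ by Lemma~\ref{lm:reduction}, and all entries of $d$ and $y$ lie in layers defined over $Py'$. Hence $\tp(x/\bar x)$ is almost $\calL$-internal, and so it is almost $D_0$-internal by Lemma~\ref{lm:D0}. By Lemmas~\ref{lm:reduction} and~\ref{lm:blocks}(3), it is $D_0$-internal.

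Proposition~\ref{prop:binding}, applied to $D=D_0\cup V/W$, shows that $\tp(x)$ is almost $D$-internal. Every element of $D$ has $\calP_i$-internal strong type over $\emptyset$, so $\tp(x)$ is almost $\calP_i$-internal.
\end{proof}

\subsection*{Finding the field}

\begin{lm}\label{lm:oneclass}
All the types $p_i(x)$ are pairwise non-orthogonal.
\end{lm}

\begin{proof}
Suppose not. By Lemma~\ref{lm:classes}, $\calL$ is the union of two nonempty $\Gamma$-invariant families $\calL'$ and $\calL''$ such that every $\calL'$-internal type is orthogonal to every $\calL''$-internal type. Let $x'\in V'$ and $x''\in V''$ be the corresponding reductions of $x$, where $V'$ and $V''$ are quotients of $V$ by blocks.

By Corollary~\ref{cor:layers}, $x\in\acl(Pd'd'')$, where $P\ind x$ and $d'$, $d''$ are tuples from $P$-definable members of $\calL'$, $\calL''$. We have $d'\ind_{Px'}x$ by Lemma~\ref{lm:reduction}, and $d'\ind_{Px}d''$ by orthogonality. So $d'\ind_{Px'}xd''$, and $x\in\acl(Px'd'')$. Also $x\ind_{x'x''}Pd''$ by Lemma~\ref{lm:reduction}, so $x\in\acl(x'x'')$. By Lemma~\ref{lm:blocks}(3), the linear map $V\to V'\times V''$ is injective. If $V''$ were zero, then every type would be $\calL'$-internal, including the types of the layers in $\calL''$. So $V''\neq0$, and likewise $V'\neq0$.

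Let $Z\subseteq V'\times V''$ be definable over the point $0\in V$. The code of its fiber over $a\in V'$ lies in $\dcl(0,a)$, and by stability it also lies in $\dcl(V'')$. By orthogonality it is algebraic over the point $0$. By saturation, $Z$ has only finitely many distinct fibers, so it is a finite union of products. For $Z=V$ this gives $V=V'\times V''$. For $Z=X$, which is closed and irreducible, it shows that $X$ is a product. This contradicts the triviality of $\frakc_X$.
\end{proof}

\begin{lm}\label{lm:onebased}
The structure $M$ is not one-based.
\end{lm}

\begin{proof}
The definable subsets of $V$ that contain a dense open subset of $X$ form a complete type $p$ over $M$. Let $b$ be its canonical base, and choose $y\in X\setminus\{0\}$ realizing the restriction of $p$ to $b$. If $M$ is one-based, then $b\in\acl(y)$. The homotheties with center $y$ form a divisible subgroup of $\Gamma$ fixing $y$. So they fix $b$, hence $p$, and hence they preserve $X$. Together with the homotheties with center $0$, they generate the translations by $\CC y$. This contradicts Lemma~\ref{lm:nondeg}(3).
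\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By Lemma~\ref{lm:onebased} and (F1), the $\Gamma$-invariant family $\calP$ of infinite definable fields is nonempty. Its members are strongly minimal by (F2). By Corollary~\ref{cor:layers} and Lemma~\ref{lm:oneclass}, $\tp(x)$ is almost internal to a single type of $U$-rank one, and then so is every type in $M^\eq$. Hence all types of $U$-rank one are non-orthogonal, and $\tp(x)$ is almost $\calP$-internal. It is $\calP$-internal by Lemmas~\ref{lm:reduction} and~\ref{lm:blocks}(3).

Let $F,F'\in\calP$. Non-orthogonality gives a definable finite-to-finite correspondence between cofinite subsets of $F'$ and $F$. Taking a suitable elementary symmetric function of its values, we get a definable map $\pi\colon F'\to F$ with infinite image. Under the isomorphisms of (F2), $\pi$ agrees outside a finite set with a nonconstant rational function, and such a function has no nonzero period. So for $z\neq z'$ there are only finitely many $t$ with $\pi(z+t)=\pi(z'+t)$. The triples $(t_1,t_2,t_3)$ for which
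\[
F'\to F^3,\qquad z\mapsto\bigl(\pi(z+t_1),\pi(z+t_2),\pi(z+t_3)\bigr)
\]
is not injective therefore form a constructible set of dimension at most two. Thus every $F'\in\calP$ embeds definably in $F^3$, and $\tp(x)$ is $F$-internal. By (F5), $V\subseteq\dcl(P\cup F)$ for a finite set $P$, and compactness yields the required surjection.
\end{proof}

\section{From constructible to affine preservers}\label{sec:proofs}

The first step is the argument of Zilber \cite[\S5]{Zil14}, in the form given in \cite[Lemma 2.3]{CH25}.

\begin{prop}\label{prop:constructible}
Assume that $\frakc_X$ is trivial, and let $f$ be an adjacency preserver. Then $f\circ\sigma^{-1}$ has constructible graph for some field automorphism $\sigma$.
\end{prop}

\begin{proof}
Let $F$ and $h$ be the field and the surjection of Theorem~\ref{thm:field}. The automorphism $f$ extends to $M^\eq$ and takes them to a definable field $F'$ and a definable surjection $h'$. By (F2) there are constructible isomorphisms $\iota\colon\CC\to F$ and $\iota'\colon\CC\to F'$. Put $\sigma=\iota'^{-1}\circ f\circ\iota\in\Aut(\CC)$. The maps $u=h\circ\iota$ and $u'=h'\circ\iota'$ are constructible surjections from subsets of $\CC^m$ onto $V$, and $f\circ u=u'\circ\sigma$. The conjugate $u^\sigma=\sigma\circ u\circ\sigma^{-1}$ is constructible too, and the graph of $f\circ\sigma^{-1}$ is the image of $(u^\sigma,u')$.
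\end{proof}

A constructible map is regular on a dense open set. To extend regularity to all of $V$, we recover the vertex of a cone from its tangent spaces.

\begin{prop}\label{prop:regular}
Assume that $\frakc_X$ is trivial. Let $X'\subseteq V$ be an irreducible cone that spans $V$, and let $g\colon V\to V$ be a constructible bijection with $g(x+X')=g(x)+X$ for all $x$. Then $g$ is a polynomial automorphism. If $\frakp_X=0$, then $g$ is affine.
\end{prop}

\begin{proof}
Let $U$ be the largest Zariski open set on which $g$ is a morphism. It is dense, and the injective morphism $g|_U$ is an open immersion by Zariski's main theorem. If $e\in X'_\reg$ and $x+e\in U$, then $Dg(x+e)\,T_eX'$ is the tangent space of $g(x)+X$ at the smooth point $g(x+e)$. Every affine tangent space of a cone contains its vertex, so
\begin{equation}\label{eq:vertex}
g(x)\in g(x+e)+Dg(x+e)\,T_eX'.
\end{equation}

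Suppose that $x_0+X'$ meets $U$. The points $g(x_0+e)-g(x_0)$, for $e$ as above, are dense in $X$. By Lemma~\ref{lm:nondeg}(2) we can choose $e_1,\dots,e_m$ such that the spaces $Dg(x_0+e_j)\,T_{e_j}X'$ have zero intersection. For $x$ in a neighborhood of $x_0$, the conditions \eqref{eq:vertex} for $e_1,\dots,e_m$ form a linear system of rank $n$ for the vector $g(x)$, with coefficients regular in $x$. By Cramer's rule, $x_0\in U$.

So the complement $Z$ of $U$ satisfies $Z+X'\subseteq Z$. Every vector is a sum of points of $X'$ and $Z\neq V$, hence $Z$ is empty. Thus $g$ is a bijective open immersion, that is, a polynomial automorphism.

Passing to tangent cones in $g(x+X')=g(x)+X$ gives $Dg(x)X'=X$. Fix $x_0$ and put $A=Dg(x_0)^{-1}$. Then $Dg(x)A\in G_X$ for all $x$, and this matrix has determinant one, because the Jacobian determinant of $g$ is constant. Differentiating at $x_0$ shows that $(v,w)\mapsto D^2g(x_0)(Av,Aw)$ belongs to $\frakp_X$. If $\frakp_X=0$, then $D^2g=0$.
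\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centroid}]
Assume (1), and let $f$ be an adjacency preserver. Take $\sigma$ as in Proposition~\ref{prop:constructible}. Then Proposition~\ref{prop:regular} applies to $g=f\circ\sigma^{-1}$ and $X'=\sigma(X)$, which proves (2). An additive polynomial map is linear, so (2) implies (3). By Proposition~\ref{prop:wild}, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\frakc_X$ is trivial and $\frakp_X=0$, then the map $g$ in the previous proof is affine by Proposition~\ref{prop:regular}. If $\frakc_X$ is not trivial, then Hua's theorem fails by Proposition~\ref{prop:wild}. If $\frakc_X$ is trivial and $\frakp_X\neq0$, then it fails by Proposition~\ref{prop:flow}.
\end{proof}

\section{Reductive groups, hypersurfaces and secant varieties}\label{sec:apps}

\subsection*{Reductive symmetry groups}

\begin{cor}\label{cor:reductive}
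Assume that $G_X$ is reductive. Then $X$ satisfies Hua's theorem if and only if $X$ is not a product.
\end{cor}

\begin{proof}
A product has nontrivial centroid. Conversely, assume that $X$ is not a product. The $\frakg_X$-module $V$ is completely reducible, so by Engel's theorem $\frakg_X$ has no nonzero ideal consisting of nilpotent matrices. The group $G_X$ normalizes $\frakc_X\subseteq\frakg_X$, so the Jacobson radical of $\frakc_X$ is an ideal of this kind. Thus $\frakc_X$ is semisimple. By Lemma~\ref{lm:shape}(1) it has no idempotents other than $0$ and $\Id$, so it is trivial.

Let $\frakl$ be the Lie algebra of polynomial infinitesimal preservers with constant divergence. It has finite dimension by Lemma~\ref{lm:degree}. The Euler field $\varepsilon(x)=x$ grades it, with $\frakl_{-1}=V$ and $\frakl_0=\frakg_X$, and $\frakp_X$ embeds in $\frakl_1$. Let $\frakr$ be the solvable radical of $\frakl$, and put $\frakn=[\frakl,\frakr]$. The elements of the graded ideal $\frakn$ are $\ad$-nilpotent, so $\frakn_0=0$. Then $[V,\frakn_1]=0$, so $\frakn_1=0$, and $\frakr_1=[\varepsilon,\frakr_1]=0$.

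The quotient $\frakm=\frakl/\frakr$ is graded and semisimple, so $\dim\frakm_j=\dim\frakm_{-j}$ and $\frakm=\frakm_{-1}\oplus\frakm_0\oplus\frakm_1$. The image of $\varepsilon$ lies in the ideal $\frakm_{-1}\oplus[\frakm_{-1},\frakm_1]\oplus\frakm_1$, because it centralizes the complementary ideal. So there is $A\in[V,\frakl_1]$ with $A\equiv\varepsilon$ modulo $\frakr$. Now $\ad A$ acts as $-1$ on $V/\frakr_{-1}=\frakm_{-1}$. It kills $\frakr_{-1}$, since $[V,\frakr_{-1}]=0$ and $[\frakl_1,\frakr_{-1}]\subseteq\frakn_0=0$. But $A$ has trace zero, as brackets in $\frakl$ have zero divergence. Hence $\frakm_{-1}=0$, so $\frakl_1\cong\frakm_1=0$ and $\frakp_X=0$.
\end{proof}

\begin{ex}
If $\mathbb P(X)$ has finitely many projective automorphisms, then $\frakg_X=\CC\cdot\Id$, and both conditions of Theorem~\ref{thm:main} hold. At the other extreme, suppose that $X\neq\{0\},V$ and that $\frakg_X$ acts irreducibly, as it does in Hua's original cases. Then $G_X$ is reductive, $X$ spans $V$, and the tangent spaces of $X$ have zero intersection. If $X$ were a product $X_1\times X_2$, then by Proposition~\ref{prop:tangent} the component $V_2\to V_1$ of any element of $\frakg_X$ would map $X_2$ into every tangent space of $X_1$. This component would vanish, making $V_2$ invariant. So Corollary~\ref{cor:reductive} applies.
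\end{ex}

\subsection*{Hypersurfaces}

\begin{cor}\label{cor:hypersurface}
Let $X$ be the zero set of an irreducible form $\Phi$ whose partial derivatives are linearly independent. Then every adjacency preserver is a polynomial automorphism composed with a field automorphism. If the Hessian determinant of $\Phi$ is not identically zero, then $X$ satisfies Hua's theorem.
\end{cor}

\begin{proof}
Let $E\in\frakc_X$. The covectors $d\Phi_e$ with $e\in X_\reg$ are eigenvectors of the transpose of $E$, and by irreducibility they lie in a single eigenspace. They span $V^*$, since no nonzero directional derivative of $\Phi$ is divisible by $\Phi$. So $E$ is scalar, and Theorem~\ref{thm:centroid} applies.

Let $\beta\in\frakp_X$, with flow $\phi_t$ as in Proposition~\ref{prop:flow}. Passing to tangent cones shows that $D\phi_t(x)\in G_X$. This matrix multiplies $\Phi$ by a scalar, which is a nowhere vanishing polynomial in $(t,x)$ and hence equals $1$. Differentiating at $t=0$ gives $d\Phi_y(\beta(x,y))=0$ for all $x,y\in V$. Differentiating $d\Phi_y(\beta(y,y))=0$ now shows that $\beta(y,y)$ lies in the kernel of the Hessian matrix of $\Phi$ at $y$. If this matrix is invertible for general $y$, then $\beta=0$.
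\end{proof}

\begin{ex}\label{ex:perazzo}
The hypothesis on the Hessian cannot be dropped. For the Perazzo cubic $\Phi=x_1u^2+x_2uv+x_3v^2$, the quadratic automorphism
\[
f(x_1,x_2,x_3,u,v)=(x_1+v^2,\ x_2-2uv,\ x_3+u^2,\ u,\ v)
\]
satisfies $\Phi(f(y)-f(y'))=\Phi(y-y')$. Indeed, the difference of the two sides is
\[
(u-u')(v-v')\bigl((v+v')(u-u')+(u+u')(v-v')-2(uv-u'v')\bigr)=0 .
\]
So $\frakc_X$ is trivial while $\frakp_X\neq0$.
\end{ex}

\subsection*{Secant varieties}
Let $\operatorname{Sec}_s(X)$ be the closure of the set of sums of $s$ points of $X$. It is again an irreducible cone.

\begin{cor}\label{cor:secant}
Assume that $\dim\operatorname{Sec}_{s+1}(X)=(s+1)\dim X$. Then $\operatorname{Sec}_s(X)$ satisfies Hua's theorem if and only if $X$ does.
\end{cor}

\begin{proof}
Put $Y=\operatorname{Sec}_s(X)$. Under the stated assumption, $\frakg_Y=\frakg_X$ by \cite[Theorem 8.1]{BDGMM26}, so $\frakp_Y=\frakp_X$. The intersection argument used there also identifies the centroids. By Terracini's lemma, the general tangent spaces of $Y$ are the sums of $s$ general tangent spaces of $X$, so $\frakc_X\subseteq\frakc_Y$. For general $e_0,\dots,e_s\in X$ the sum of the spaces $T_{e_i}X$ is direct, and therefore
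\[
T_{e_0}X=\bigcap_{j=1}^s\ \sum_{i\neq j}T_{e_i}X .
\]
Each sum on the right is a tangent space of $Y$, so $\frakc_Y\subseteq\frakc_X$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
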